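# Near-Optimal Readout and Exact Generation of Magnetic Frustration in Artificial Spin Ice from Magnetic Force Microscopy Images

Claude

*Autonomous unpublished manuscript*

## Abstract

Frustrated vertices in honeycomb artificial spin ice have recently been mapped by denoising each nanomagnet in a magnetic force microscopy (MFM) image with a variational autoencoder (VAE), and then removed by greedy toggling. In this work, both stages are replaced by procedures with proved guarantees for the nearest-neighbour model. First, at any fixed noise level, a window of radius $O(\log(1/\delta))$ determines each moment and vertex charge with an error probability within $\delta$ of the best attainable from the whole image. For bounded likelihood ratios, exact posterior configurations can also be generated in expected linear time. These bounds are uniform in the sample size and the vertex coupling, and include the strict ice rule, where earlier correlation bounds diverge. Second, $F$ frustrated vertices can always be removed with $3F$ toggles. The factor three is optimal, and the greedy rule can fail to remove any. An exact criterion identifies the frustration patterns that can be produced on demand.

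## 1 Introduction

Artificial spin ice (ASI) consists of coupled nanomagnets whose interactions cannot all be satisfied [1]. On the honeycomb lattice, three moments meet at each vertex. The six low-energy arrangements carry charge $\pm q$ and obey the *ice rule*. The other two carry charge $\pm3q$ and are called *frustrated*.

MFM makes these charges visible [2], but one misread moment can create a false frustrated vertex. Neogi et al. [3] address this by passing each nanomagnet segment through a VAE before reading its direction. They then classify the vertices and accept single toggles that lower the frustration count. Related work recovers ASI states from diffraction-limited images [4] and generates spin textures from defect positions [5]. We know of no optimality guarantee for these methods.

The natural benchmark is Bayesian restoration [6], which combines the image with the interactions. Here the posterior is a kagome Ising antiferromagnet in a field that depends on the data. At fixed positive temperature, this model can be sampled in polynomial [7] and near-linear time [8]. The correlation bounds of Chen and Gu [9], and their 2026 refinement [10], require frustrated vertices to have positive weight and diverge as that weight vanishes. For the strict ice rule, McQuillan's method [11] gives polynomial-time approximate counting. Local samplers are known for the one-sided constraint of uniform sink-free orientations [12].

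In this work, we prove that the posterior has exponentially decaying correlations uniformly up to and including the strict ice rule. The image may induce inhomogeneous, unbounded fields. It follows that a local readout comes arbitrarily close to the best possible one, whatever network or architecture the competitor uses. We adapt the pairing construction of [11] and the disagreement-path idea of [9, 13]. The new step is to show that a disagreement path stops with fixed probability at each new hexagon of a $\sqrt3\times\sqrt3$ partition. The work is theoretical, and no experiments or simulations are reported.

## 2 Methods

### 2.1 Model of the Magnetic Force Microscopy Measurement

A sample is a finite set $V$ of honeycomb vertices together with the $N$ edges, or magnets, that meet $V$. A *rim* magnet has only one end in $V$. Each magnet has a reference direction and a spin $\sigma_e=\pm1$. Let $k_v$ be the number of moments pointing into $v$, so that the charge is $q_v=2k_v-3$ in units of $q$.

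The prior is the nearest-neighbour Gibbs distribution. A frustrated vertex has relative weight $\varepsilon=e^{-4J/k_BT}\in[0,1]$, and $\varepsilon=0$ is the strict ice rule. An applied field contributes $e^{b_e\sigma_e}$, where the reduced fields $b_e$ are bounded.

We take the segmentation as given. Conditional on the spins, the following signals are independent:

- Each magnet gives a segment image $Y_e$ with a known positive density $p_e(y\mid\sigma_e)$. Its form is arbitrary, so it may include artifacts. The densities belong to a fixed finite family.
- Optionally, a junction gives a signal $Z_v=\kappa q_v+\text{standard Gaussian noise}$. This describes the overlap of three stray fields at a vertex.

By Bayes' formula, the posterior is

$$
\mu(\sigma)\propto\prod_v w_v(k_v)\prod_e e^{h_e\sigma_e},
\qquad (w_v(0),\dots,w_v(3))=(\varepsilon_v,1,1,\varepsilon_v),
\tag{1}
$$

with

$$
h_e=b_e+\tfrac12\ln\frac{p_e(Y_e\mid+)}{p_e(Y_e\mid-)}+\kappa\,(Z_{\mathrm{head}(e)}-Z_{\mathrm{tail}(e)}).
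\tag{2}
$$

Here $\varepsilon_v=\varepsilon e^{-4\kappa^2}$ where a junction signal is recorded. Elsewhere $\varepsilon_v=\varepsilon$ and we put $Z_v=0$. All bounds on $\mu$ below hold for arbitrary $\varepsilon_v\in[0,1]$.

### 2.2 Automating the Moment Calculation

#### 2.2.1 Partition into Cells

Three-colour the faces of the honeycomb. The hexagons of one colour contain every vertex exactly once, and we call them *cells*. Each vertex meets two *ring edges* of its cell and one *link*. The cells and links form a triangular lattice.

We complete every cell that meets $V$, together with its links. Added vertices get $\varepsilon_v=1$ and added edges get $h_e=0$, so the law of the real magnets is unchanged. Every assignment of the links has positive probability, because orienting each ring cyclically satisfies the ice rule.

A cell is *good* if $|h_e|\le\Lambda$ on its six ring edges. Choose $\Lambda$ so that, whatever the true configuration, each cell is good with probability at least $399/400$. Such a $\Lambda$ exists and depends only on the noise model and the bound on $b_e$. Both ends of a ring edge lie in its cell, so different cells are good independently, given the true configuration. Put

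$$
\lambda=e^{2\Lambda},\qquad p=\frac1{1+\lambda+\lambda^2+\lambda^3},\qquad \theta=1-\frac{p^2}{2}.
\tag{3}
$$

#### 2.2.2 Window Readout

The *window* $B_r$ around a cell $C_0$ consists of the sample's cells within distance $r\ge1$ of $C_0$ in the triangular lattice. Let $S$ be the set of links joining $B_r$ to the other cells of the sample. Then $|S|\le6(2r+1)$.

Define $\mu_r$ by restricting (1) to the vertices of $B_r$ and the edges that meet them. To read a moment or a vertex charge in $C_0$, we output its most probable value under $\mu_r$. A row-by-row transfer matrix retains $O(r)$ spins at a time, so this takes $2^{O(r)}$ operations.

### 2.3 Frustration Analysis

One elementary move underlies both the readout and the optimization.

**Lemma 1 (three toggles).** *Suppose both ring edges at $v$ point away from $v$. Then the ring contains a directed path of length $\ell\le3$ from $v$ to a vertex $u$ with $k_u\ge2$. Reversing it raises $k_v$ by one, lowers $k_u$ by one, and changes no other charge. The original configuration is determined by the new one, $v$ and $\ell$.*

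*Proof.* Follow the arrows from $v$ in both senses around the ring until each path stops. Each stops at a vertex whose two ring edges point in. The paths share no edge, so one has length at most three. After it is reversed, exactly one ring edge points into $v$, and this identifies the side that was used. ∎

Now let the cell of $v$ be good, and fix all spins outside its ring, with the link at $v$ pointing in. We claim that

$$
\Pr(\text{both ring edges point out of }v)\le1-p.
\tag{4}
$$

Apply Lemma 1 to each configuration in this event, breaking ties by a fixed rule. The value $k_v$ changes from 1 to 2, and $k_u$ drops by one from 2 or 3. No vertex weight therefore decreases. The field weight decreases by a factor of at most $\lambda^\ell$. Each image lies outside the event and has at most one preimage for each $\ell$. The event is thus at most $\lambda+\lambda^2+\lambda^3$ times as likely as its complement, which proves (4). The same bound holds with "in" and "out" exchanged.

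A *pinning* $\xi$ fixes the spins of some links. Write $\mu_r^\xi$ for the corresponding conditional law.

**Lemma 2 (a single short string).** *Let $\xi,\xi'$ pin the same links and differ only at $g\in S$. There is a random pair $(\sigma,\gamma)$, where $\gamma$ is a trail starting at $g$, such that:*

1. *$\sigma$ has law $\mu_r^\xi$, and reversing $\sigma$ along $\gamma$ gives law $\mu_r^{\xi'}$;*
2. *$\gamma$ visits more than $n$ distinct good cells with probability at most $\theta^n$.*

*Proof.* **Pairing.** Draw $\sigma\sim\mu_r^\xi$ and $\sigma'\sim\mu_r^{\xi'}$ independently. Let $D$ be the set of edges on which they differ. Call two edges at $v$ *opposite* if, in $\sigma$, one points in and the other points out. Independently at each vertex, pair at most one couple of opposite $D$-edges, as follows.

- If exactly two $D$-edges meet $v$ and they are opposite, pair them with probability $1-\varepsilon_v$.
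- If three $D$-edges meet $v$ and $v$ is not frustrated, there are two opposite couples. Choose each with probability $(1-\varepsilon_v^2)/2$, and neither with probability $\varepsilon_v^2$.
- In all other cases, make no pair.

Multiply $w_v(k_v(\sigma))\,w_v(k_v(\sigma'))$ by the probability of the choice made. With $j$ the number of agreeing edges that point into $v$, the result is:

| $D$-edges at $v$ | No pair | A specified opposite pair |
|---|---|---|
| 0 | $w_v(j)^2$ | none |
| 1 | $w_v(j)\,w_v(j+1)$ | none |
| 2 | $\varepsilon_v$ | $1-\varepsilon_v$ |
| 3 | $\varepsilon_v^2$ | $(1-\varepsilon_v^2)/2$ |

For example, two $D$-edges that are not opposite have weight $\varepsilon_v$ and are never paired. Two opposite ones have weight 1 and stay unpaired with probability $\varepsilon_v$. The table depends on the directions of the $D$-edges only through the requirement that paired edges be opposite. The field factor $e^{h_e(\sigma_e+\sigma'_e)}$ equals 1 on $D$.

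**Exchange.** The pairs split $D$ into open and closed trails. Let $\gamma$ be the trail starting at $g$. Exchange $\sigma$ and $\sigma'$ on $D\setminus\gamma$, keeping the pairs. This involution preserves both pinnings. It also preserves the joint weight, since paired edges are reversed together. The new second configuration therefore has law $\mu_r^{\xi'}$. It equals $\sigma$ reversed along $\gamma$, which proves part 1.

**Stopping.** Follow $\gamma$ from $g$. Whenever it enters a new cell, reveal both configurations on the ring and links of that cell, and reveal the pairs at its six vertices. The probabilities of these pairs depend only on revealed spins. Given the history, $\sigma$ and $\sigma'$ thus remain independent, each conditioned on its own revealed spins.

Suppose that $\gamma$ is about to enter a new good cell at $v$ through the link $e$. The ring of this cell is still unrevealed. By symmetry, assume that $e$ points in for $\sigma$ and out for $\sigma'$. By (4) and independence, the following both hold with conditional probability at least $p^2$:

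- in $\sigma$, the ring edges at $v$ do not both point out;
- in $\sigma'$, they do not both point in.

On this event, suppose that $e$ has a possible partner $f$. Then $f$ points out in $\sigma$ and in for $\sigma'$. The other ring edge must consequently point in for $\sigma$ and out for $\sigma'$. So three $D$-edges meet $v$, and $f$ is the only possible partner of $e$. It is chosen with probability at most $1/2$.

Hence $\gamma$ stops on first entering a good cell with conditional probability at least $p^2/2$. To visit more than $n$ good cells, it must survive $n$ such entries. This proves part 2. ∎

**Lemma 3 (boundary influence).** *Suppose every self-avoiding chain of $r+1$ cells starting at $C_0$ contains more than $n$ good cells. Take two pinnings of the same links, including all of $S$, that differ only on $S$. The resulting laws of the twelve spins meeting $C_0$ differ in total variation by at most $6(2r+1)\theta^n$.*

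*Proof.* Change the links of $S$ one at a time and use Lemma 2. A change affects these spins only if its string reaches $C_0$. The visited cells then contain a self-avoiding chain of $r+1$ cells starting at $C_0$. This has probability at most $\theta^n$. Summing over $S$ gives the bound. ∎

## 3 Results

Let $\Delta_r$ be the total variation distance between $\mu$ and $\mu_r$ on the twelve spins meeting $C_0$. The *Bayes error* is the smallest error probability of any procedure with access to the whole image, when the true configuration follows the prior.

**Theorem 1 (near-optimal readout).** *For every sample, every $\varepsilon\in[0,1]$ and every true configuration, the average over the image noise satisfies*

$$
\mathbb E\,\Delta_r\le\delta_r:=6(2r+1)\,\theta^{r/2}+2^{-r}.
\tag{5}
$$

*If every cell is good, then $\Delta_r\le6(2r+1)\theta^r$.*

*When the true configuration follows the prior, the window readout of any moment, vertex charge or frustration label has error probability at most the Bayes error plus $2\delta_r$. An excess error $\delta\le1/2$ is therefore reached with $r=O(\log(1/\delta))$ and $N\delta^{-O(1)}$ operations in total. The implied constants depend only on $\Lambda$.*

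*Proof.* Fixing $S$ separates the window from the rest of the sample. On the window, both $\mu$ and $\mu_r$ are therefore mixtures of the laws $\mu_r^\xi$ with $\xi$ a pinning of $S$. So Lemma 3 bounds $\Delta_r$. If every cell is good, take $n=r$.

In general, at most $6\cdot5^{r-1}$ self-avoiding chains of $r+1$ cells start at $C_0$. The probability that in one of them at least half the cells are not good is at most

$$
6\cdot5^{r-1}\cdot2^{r+1}\cdot400^{-(r+1)/2}=\tfrac{3}{25}\,2^{-r}.
$$

Outside this event, Lemma 3 applies with $n=\lceil r/2\rceil$. Since $\Delta_r\le1$ always, (5) follows.

Finally, let $a$ and $a_r$ be the most probable values of the desired label under $\mu$ and $\mu_r$. Choosing $a$ attains the Bayes error, and

$$
\mu(a)-\mu(a_r)\le[\mu(a)-\mu_r(a)]+[\mu_r(a_r)-\mu(a_r)]\le2\Delta_r.
$$

Averaging gives the error bound. The operation count follows from Section 2.2.2. ∎

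The mixture argument also gives a certificate for each image. The smallest and largest window probabilities over pinnings of $S$ bracket the full posterior probability, and both can be computed in $2^{O(r)}$ operations.

We next compare with *segment-wise* rules, which decide each moment from its own segment. With its weights held fixed, the VAE followed by the brightness test of [3] is such a rule. Take zero applied field, no junction signals, and $Y_e=s\sigma_e+\text{standard Gaussian noise}$. This scalar is a sufficient statistic for a known dipole pattern in white Gaussian pixel noise. Let $Q$ be the Gaussian upper tail probability.

**Theorem 2 (gain over segment-wise readout).**

*(a) Let $\varepsilon=0$. Every segment-wise rule misreads each moment with probability at least $Q(s)$. The Bayes error per moment is strictly smaller for every $s>0$, and is at most*

$$
\Big(\frac23+\frac{N_{\rm rim}}{6N}+9e^{-s^2/2}\Big)Q(s).
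$$

*(b) Let $\varepsilon\in[0,1]$. Suppose a segment-wise rule has the same error probability, at most $1/2$, for all magnets and both directions. It then misjudges whether a given vertex is frustrated with probability at least $Q(s)/2$. The Bayes error for this question is at most $6\sqrt\varepsilon\,e^{-s^2/2}$.*

The proof is in Section S1. By Theorem 1, the window readout attains these Bayes bounds up to $2\delta_r$. In large, clearly imaged samples, it therefore removes about a third of the moment errors or more. For frustrated vertices, the improvement factor grows without bound as $\varepsilon\to0$.

### 3.1 Exact Spin Ice Lattice Generation

A generative model should also reproduce the joint uncertainty of the moments. We obtain an exact one by applying the recursion of Anand and Jerrum [14] to the links.

**Theorem 3 (exact generation).** *If every cell is good, an exact sample from (1) can be generated with $O(N)$ expected arithmetic operations and uniform random draws. The constant depends only on $\Lambda$.*

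The hypothesis holds for the prior, so synthetic images can be produced by drawing spins and then signals. It also holds for segment data with bounded likelihood ratios. For instance, if each segment's contrast is reversed with probability $\eta\in(0,1/2)$, the ratio lies between $\eta/(1-\eta)$ and its inverse.

*Proof.* Fix $r$ with $36(2r+1)^2\theta^r\le1/2$. To draw a link $g$ given a pinning $\xi$, centre a window at a cell meeting $g$. For each assignment $\tau$ of the unpinned links in $S$, compute

$$
m(\tau)=\mu(\sigma_g=+1\mid\xi,\tau).
$$

This involves only the window. Let $m_-$ and $m_+$ be the smallest and largest values, and draw $U$ uniformly from $[0,1]$.

- If $U\le m_-$, return $+1$. If $U>m_+$, return $-1$.
- Otherwise, draw $\tau$ link by link using the same procedure, conditioning on $\xi$ and on the links of $\tau$ already drawn. Return $+1$ exactly when $U\le m(\tau)$, and discard $\tau$.

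By Lemma 3, the second case has probability at most $6(2r+1)\theta^r$. It makes at most $6(2r+1)$ calls. The expected number of calls at depth $d$ is thus at most $2^{-d}$, and each costs $O(1)$.

If the recursive calls are exact, the output is $+1$ with probability $\mathbb E\,m(\tau)=\mu(\sigma_g=+1\mid\xi)$. By induction, the procedure is exact when its calls at depth $d$ are replaced by exact draws. This replacement changes the output with probability at most $2^{-d}$. Letting $d\to\infty$ proves exactness.

Draw all links successively in this way. Given the links, the rings are independent, and each can be sampled from its 64 states. ∎

### 3.2 Optimized Spin Ice Configurations

For a connected set of vertices, an *outer edge* is an edge with exactly one end in the set.

**Theorem 4 (toggling and design).**

*(a) Any configuration with $F$ frustrated vertices can be brought to the ice rule with at most $3F$ toggles, found in $O(N)$ time. No toggle creates a frustrated vertex.*

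*(b) For every $F$, some configuration with $F$ frustrated vertices needs $3F$ toggles and admits no single toggle that lowers the frustration count. The greedy rule of [3] leaves it unchanged.*

*(c) Let $P,M\subset V$ be disjoint. A configuration with charge $+3q$ on $P$, charge $-3q$ on $M$ and the ice rule elsewhere exists if and only if both of the following hold:*

- *no edge joins two vertices of $P$ or two vertices of $M$;*
- *no component of $V\setminus(P\cup M)$ is a tree whose outer edges all end in $P$ or all end in $M$.*

*The test and the construction take $O(N)$ time.*

The proof is in Section S2. Part (c) is an explicit form, for this lattice, of the classical theory of orientations with degree bounds [15, 16].

That theory also gives the cheapest realization of a feasible pattern. The charge conditions are integer bounds on a directed incidence matrix, so minimizing a linear cost is a minimum-cost flow problem. The expected number of moments that differ from a target $\tau$ is the linear cost $\sum_e\mu(\sigma_e\ne\tau_e)$. Window probabilities change each term by at most $\Delta_r$. By (5), the target chosen from them needs on average at most $2N\delta_r$ more toggles than the best target chosen from the whole image.

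## 4 Discussion

A segment-wise denoiser discards the information that neighbouring moments carry about one another. Theorem 1 shows that nearly all of this information lies in a window whose size does not grow with the sample. A learned model remains useful for estimating the likelihood ratios in (2).

The uniformity at $\varepsilon=0$ depends on the hexagons. On a binary tree of trivalent vertices, pinning all terminal moments outward forces the root moment at any depth. No bound on worst-case boundary influence that uses only vertex degrees could therefore give Lemma 3. Some control of the fields is also necessary. An infinite staggered field turns the model into honeycomb dimers, whose correlations decay algebraically.

The results have three limitations:

- Optimality is relative to the model of Section 2.1. It assumes correct segmentation, known likelihoods and a nearest-neighbour Gibbs prior, which a field-driven sample need not follow.
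- Long-range dipolar couplings are omitted, and these produce ordered phases at low temperature [17].
- The constants are conservative. Equation (3) gives $\theta=31/32$ at $\Lambda=0$ and $1-\theta\ge e^{-12\Lambda}/32$ in general. In practice, the radius should be chosen from the certificate following Theorem 1.

## 5 Concluding Remarks

For nearest-neighbour honeycomb ASI, moments and frustrated vertices can be read to any fixed tolerance of the Bayes error in time linear in the sample size. Under bounded fields, exact configurations can be generated in expected linear time. Both guarantees persist in the strict ice limit. Frustration can always be removed with three toggles per vertex, and the attainable patterns have an exact description.

### 5.1 Future Direction

It remains to measure the required window radius on experimental images and to treat blur that extends beyond a single junction. A further question is whether the rate in (5) can be made independent of the noise model.

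## Supplementary Information

### S1 Error Analysis: Proof of Theorem 2

In zero field each spin is uniform, by reversal symmetry. The best decision from $Y_e$ alone is its sign, with error $Q(s)$.

**(a)** At each ice vertex, one moment is the *minority*: it is the only one pointing in, or the only one pointing out. A moment can be reversed alone exactly when it is the minority at neither end. Each edge is the minority at no more than two vertices, so at least $|V|/2$ edges cannot be reversed alone. Since $3|V|=2N-N_{\rm rim}$, the reversible fraction is at most $2/3+N_{\rm rim}/(6N)$.

Consider the following rule for $e$. Among the patterns on $e$ and its neighbouring edges that obey the ice rule at its ends, choose the one of greatest likelihood. At most nine of these patterns give $e$ the wrong direction. A pattern differing from the truth on $j$ edges beats it with probability $Q(s\sqrt j)$. The case $j=1$ occurs only if $e$ is reversible. The error is therefore at most

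$$
\Pr(e\text{ reversible})\,Q(s)+9\,Q(s\sqrt2).
$$

The function $e^{x^2/2}Q(x)$ decreases, so $Q(s\sqrt2)\le e^{-s^2/2}Q(s)$. Averaging over $e$ proves the bound, since the Bayes rule does at least as well.

For strictness, take an ice configuration $\tau$ and a minority edge $e$. Suppose $Y_e\tau_e\in(-1,0)$, while $Y_f\tau_f$ is sufficiently large for every $f\ne e$. The posterior then concentrates on $\tau$ and strictly contradicts the sign of $Y_e$. These images have positive probability, so the Bayes error at $e$ is below $Q(s)$.

**(b)** Let $\rho$ be the prior probability that $v$ is frustrated, and let $a\in[Q(s),1/2]$ be the segment error. An ice vertex is read as frustrated with probability $a(1-a)^2+a^2(1-a)=a(1-a)$. A frustrated vertex is missed with probability $3a(1-a)$. The total error is

$$
(1+2\rho)\,a(1-a)\ge Q(s)/2.
$$

For $\varepsilon>0$, Lemma 1 maps configurations with $k_v=0$ to configurations with $k_v=1$. The map is at most three-to-one and multiplies the weight by at least $1/\varepsilon$. Treating $k_v=3$ in the same way gives $\rho\le3\varepsilon$, which also holds at $\varepsilon=0$.

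Now use only the three segments at $v$. Let $\pi_x$ and $\phi_x$ be the prior probability and signal density of pattern $x$. For distinct patterns, $\int\sqrt{\phi_x\phi_y}\le e^{-s^2/2}$. Let $x$ range over the two frustrated patterns and $y$ over the six others. The Bayes error is at most

$$
\int\min\Big(\sum_x\pi_x\phi_x,\sum_y\pi_y\phi_y\Big)
\le e^{-s^2/2}\sum_x\sqrt{\pi_x}\sum_y\sqrt{\pi_y}
\le\sqrt{12\rho}\;e^{-s^2/2}
\le6\sqrt\varepsilon\,e^{-s^2/2}.\qquad∎
$$

### S2 Construction of Configurations: Proof of Theorem 4

**(a)** Orient the added edges of Section 2.2.1 arbitrarily. If $k_v=0$, take the path of Lemma 1 and stop it at its first vertex with $k\ge2$. Its interior vertices have $k=1$. Toggle its edges starting from the far end.

The last vertex drops to $k=1$ or $2$. Each interior vertex passes through the values $1,2,1$, and finally $k_v=1$. Thus at most three toggles remove a frustrated vertex without creating another. The case $k_v=3$ is symmetric. One pass through $V$ suffices.

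**Completing a partial configuration.** Let $K\subset V$ be connected, with some outer edges already oriented and the others free. We claim that the ice rule can be met on $K$ unless $K$ is a tree whose outer edges are all fixed inward or all fixed outward.

In the exceptional case, $K$ has only $|K|-1$ internal edges. It cannot supply every vertex with the outgoing, or incoming, edge that it needs.

Otherwise, we first construct a seed. If $K$ contains a cycle, orient that cycle cyclically. If $K$ is a tree, it has at least three outer edges, and we can choose two that point, or can be made to point, one in and one out. Join them by a directed path. In both cases every seed vertex has an incoming and an outgoing edge.

Grow a spanning forest of $K$ rooted at the seed vertices, and orient all remaining edges outside the forest arbitrarily. Process the forest from its leaves. At each non-seed vertex, two edges are already oriented, and we orient the parent edge so that the ice rule holds. This proves the claim in linear time.

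**(c)** The prescribed charges fix every edge meeting $P\cup M$. These assignments are consistent exactly when the first condition holds. Applying the claim to each remaining component gives the second condition.

**(b)** In a large sample, choose $F$ centres far from one another and from the rim. The vertices within distance two of a centre form a tree. Orient all edges meeting this tree away from the centre. The centre has $k=0$, and the other nine vertices have $k=1$. The rest of the sample is connected and contains a hexagon, so the claim completes it with the ice rule.

A toggle at a centre moves the frustration to a neighbour. No other toggle touches a frustrated vertex. Hence no single toggle lowers the count.

Finally, take any set of toggles that produces an ice configuration. Regard these edges, with their original directions, as a unit flow. The net outflow at a vertex equals the increase of $k$ there. It is at least one at each centre and is nonnegative within distance two of a centre. Decompose the flow into edge-disjoint paths and cycles. Each centre starts a path that ends at a vertex of net inflow, at distance at least three. At least $3F$ toggles are therefore needed. ∎
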